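\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Ai}{$\mathrm{A}_{\infty}$}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\ps}[2]{\operatorname{P}^{#1}_{#2}(t)}

\begin{document}
\title{Curvature and the bar resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
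We give a short, self-contained proof of Burke's theorem that \Ai-structures on $Q$-projective resolutions of $R=Q/I$ and of an $R$-module $M$ exist and determine an $R$-projective resolution of $M$. Starting from minimal resolutions over a local ring, this resolution is minimal exactly for Golod modules. The bar differential lifts to a map $d$ over $Q$, and the bar complex is the cokernel of $d^2$. By the second isomorphism theorem it has the homology of the kernel of $d^2$, which can be read off directly.
\end{abstract}

\maketitle

\section{Introduction}
Let $R=Q/I$ be a quotient of a commutative ring, and suppose that we know $Q$-projective resolutions $A$ of $R$ and $G$ of an $R$-module $M$. One would like to assemble from them a resolution of $M$ over $R$. Shamash \cite{Sh} did this for hypersurfaces, and Eisenbud \cite{Ei} for complete intersections. Iyengar \cite{Iy} allowed any ideal $I$, provided that $A$ is a differential graded (dg) algebra and $G$ is a dg-module over it. Minimal resolutions may carry no such structures, by work of Avramov \cite{Av}. Burke removed the restriction by passing to \Ai-structures, and proved the following as the main theorem of \cite{Bu15}.

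\begin{introthm}\label{main}
Let $Q$ be a commutative ring, $R=Q/I$, and $M$ an $R$-module. Fix $Q$-projective resolutions $A$ of $R$, with $A_0=Q$, and $G$ of $M$.
\begin{enumerate}
\item $A$ has an \Ai-algebra structure, and over any such structure $G$ has an \Ai-module structure.
\item For every choice of these structures, the bar complex
\[ \bigoplus_{p\geq 0} R\otimes_Q A_{\geq 1}[1]^{\otimes p}\otimes_Q G \]
is an $R$-projective resolution of $M$.
\item Suppose $Q$ is local and Noetherian, $M$ is finitely generated, and $A$ and $G$ are minimal. Then this resolution is minimal precisely when $M$ is Golod over $Q$.
\end{enumerate}
\end{introthm}

The normalization $A_0=Q$ is a standing convention in \cite{Bu15}. The theorem has since been applied to ideals of minors in resolutions \cite{BDS} and to summands of syzygies \cite{DM}.

Part (3) follows from (2) by counting ranks, so the work lies in (1) and (2). In \cite{Bu15}, part (1) relies on obstruction lemmas for strictly unital algebras and modules from \cite{Bu14}; a full account of that method is in \cite{Bu18}. Part (2) is deduced from the Koszul duality theory of \cite{Bu14}, and a spectral sequence argument modeled on \cite{Iy} is indicated as an alternative. Later, Briggs, Cameron, Letz and Pollitz \cite{BCLP} recovered the resolution from a theory of twisted tensor products, whose input is a curved coalgebra and a quasi-isomorphism from its cobar construction to $R$. These theories reach well beyond Theorem \ref{main}. Our purpose is to show that the theorem itself needs none of them.

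Here is the proof of (2) in outline. Put $V=A_{\geq 1}[1]$ and $B=\bigoplus_{p\geq 0}V^{\otimes p}\otimes G$, so that $B=G\oplus(V\otimes B)$. The first differential of $A$ gives a surjection $h\colon V\to I$ whose kernel $K$ is an exact complex. The formula for the bar differential defines a map $d\colon B\to B$, and the \Ai-relations say that $d^2$ is zero on $G$ and is $h\otimes 1$ on $V\otimes B$. So there are maps of complexes
\[ G\ \hookrightarrow\ G\oplus(K\otimes B)=\ker d^2\ \longrightarrow\ \coker d^2=R\otimes B. \]
The first is a quasi-isomorphism because $K$ is exact. The second is a quasi-isomorphism for \emph{any} endomorphism $d$, by the second isomorphism theorem. In particular we never put a differential on $A\otimes B$, form a cobar construction, or make use of a unit in $A$. The same computation of $d^2$ gives (1), by one induction that handles $A$ and $G$ together.

We close the introduction with the sources of these ideas. The definitions and the results being reproved are Burke's, as is the rank count of Section \ref{golod_sec}. The curvature term in the \Ai-relations is due to Positselski \cite{Po}. The induction is a form of the usual obstruction argument \cite{Ka,LH,Bu18}, run on homological degree instead of on the number of inputs. What we have not seen elsewhere is the use of $\ker d^2$ to compute the homology of the bar complex. Its closest relative known to us is Eisenbud's proof that a matrix factorization of a non-zero divisor becomes exact modulo that element \cite[\S 5]{Ei}. No result from the papers cited is used in the proofs.

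\section{Conventions}
Tensor products and linear maps are over $Q$, differentials lower degree, and $|x|$ is the degree of a homogeneous element or map $x$. We keep the notation of Theorem \ref{main}. No finiteness conditions are imposed before Section \ref{golod_sec}.

Let $V=A_{\geq 1}[1]$. Thus $V_i=A_{i-1}$ for $i\geq 2$ and $V_i=0$ for $i<2$, and the differential is $-d^A$ in degrees $i\geq 3$. Set $W=V\oplus G$ and write $\partial$ for its differential. Let $h\colon W\to Q$ be $d_1^A$ on $V_2$, and zero on $G$ and on all other $V_i$. Let $\epsilon\colon W\to I\oplus M$ be $h$ on $V_2$, the augmentation on $G_0$, and zero on all other $V_i$ and $G_i$. Since $A$ and $G$ are resolutions, $h(V)=I$, the complex $K=\ker(h|_V)$ is exact, and
\begin{equation}\label{boundaries}
\im\partial=\ker\partial\cap\ker\epsilon .
\end{equation}

We use the graded projective $Q$-modules
\[ T=\bigoplus_{p\geq 1}V^{\otimes p},\qquad B=\bigoplus_{p\geq 0}V^{\otimes p}\otimes G=G\oplus(V\otimes B),\qquad X=T\oplus B. \]
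Subscripts on these refer to total degree. A \emph{word} is a tensor product $x_1\cdots x_p$ of homogeneous elements that lies in $T$ or in $B$, written without tensor signs. Only its last letter can belong to $G$. Its \emph{subwords} are the words $x_i\cdots x_j$ with $i\leq j$. The words with one letter span $W$.

\section{A-infinity structures and the bar resolution}
This section contains the proofs of parts (1) and (2) of Theorem \ref{main}. We begin by recording the algebra and module structures in a single map.

\begin{defn}
An \emph{operation} is a homogeneous linear map $f\colon X\to W$ with $f(T)\subseteq V$ and $f(B)\subseteq G$. Its \emph{extension} $\widehat f\colon X\to X$ is given by
\begin{equation}\label{extension}
\widehat f(x_1\cdots x_p)=\sum_{1\leq i\leq j\leq p}\pm\, x_1\cdots x_{i-1}\,f(x_i\cdots x_j)\,x_{j+1}\cdots x_p,
\end{equation}
where the sign is $(-1)^{|f|(|x_1|+\cdots+|x_{i-1}|)}$. The \emph{curvature} is the operation $c$ of degree $-2$ with
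\[ c(xy)=h(x)y-h(y)x \]
on words with two letters, and $c=0$ on all other words. An \emph{\Ai-structure on $(A,G)$} is an operation $m$ of degree $-1$ such that
\[ m|_W=\partial \qquad\text{and}\qquad m\widehat m=c. \]
\end{defn}

\begin{rem}
Let $m_n$ be the restriction of $m$ to words with $n$ letters. On such words,
\[ m\widehat m=\sum_{i=1}^n\sum_{j=0}^{n-i}m_{n-i+1}(1^{\otimes j}\otimes m_i\otimes 1^{\otimes n-i-j}). \]
The curvature is $d_1^A\otimes 1-1\otimes d_1^A$ on $V\otimes V$, is $d_1^A\otimes 1$ on $V\otimes G$, and is zero for $n\neq 2$. So the conditions on $T$ are the definition of an \Ai-algebra structure on $A$ in \cite[3.1]{Bu15}, and those on $B$ are the definition of an \Ai-module structure on $G$ in \cite[3.3]{Bu15}.
\end{rem}

\begin{ex}\label{hyp}
Suppose $I$ is generated by a non-zero divisor $a$, and $A$ is the Koszul complex on $a$. Then $V=Qv$ with $|v|=2$ and $h(v)=a$, and $m|_T=0$ for degree reasons. In terms of the maps $\sigma_i(g)=m(v^ig)$ on $G$, the conditions are that $\sigma_0=\partial$, and that $\sum_{i+j=n}\sigma_i\sigma_j$ equals $a$ for $n=1$ and vanishes otherwise. These are the higher homotopies of \cite{Sh,Ei}.
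\end{ex}

For $f=c$ the sum \eqref{extension} telescopes. Thus $\widehat c(W)=0$, and
\begin{equation}\label{telescope}
\widehat c(x_1\cdots x_p)=h(x_1)\,x_2\cdots x_p-h(x_p)\,x_1\cdots x_{p-1}\qquad\text{for } p\geq 2.
\end{equation}

\begin{lem}\label{error}
Let $m$ be any operation of degree $-1$ with $m|_W=\partial$. Set $d=\widehat m$ and $e=md-c$. Then
\[ \epsilon e=0,\qquad \widehat e=d^2-\widehat c,\qquad d\,\widehat e=\widehat e\,d. \]
\end{lem}

\begin{proof}
We have $\epsilon\partial=0$, and for degree reasons $m$ sends words with two or more letters into $V_{\geq 3}\oplus G_{\geq 1}$. Hence $\epsilon m=0$, and in particular $hm=0$. Also $\epsilon c=0$, because $Q$ is commutative and $IM=0$. This gives the first identity.

Expand $d^2$ on a word. The terms in which $m$ is applied to two disjoint subwords occur in pairs, one for each order of application, and these cancel because $m$ has odd degree. In the other terms, the output of the first application is among the inputs of the second. The letters to the left of these inputs contribute their sign twice, so these terms add up to $\widehat{md}$. This gives the second identity.

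For the third it now suffices to show $\widehat c\,d=d\,\widehat c$. Both sides vanish on $W$. For $p\geq 2$, apply $\widehat c$ to the sum \eqref{extension} for $d(x_1\cdots x_p)$. As $hm=0$, only summands with $i>1$ contribute through the first term of \eqref{telescope}, and only those with $j<p$ through the second. As $h(x_1)=0$ unless $|x_1|=2$, removing $x_1$ changes no sign. The result is therefore
\[ h(x_1)\,d(x_2\cdots x_p)-h(x_p)\,d(x_1\cdots x_{p-1})=d\,\widehat c(x_1\cdots x_p).\qedhere \]
\end{proof}

\begin{prop}\label{exist}
There is an \Ai-structure on $(A,G)$. It can be chosen to extend any given \Ai-algebra structure on $A$.
\end{prop}

\begin{proof}
Start with any $m$ as in Lemma \ref{error}, for instance the one vanishing on all words with two or more letters. We correct $m$ on each term of the list
\[ T_0,\ B_0,\ T_1,\ B_1,\ T_2,\ B_2,\ \ldots \]
in turn, so as to make $e=md-c$ vanish there. If $P$ is a term of the list, then $d(P)$ and the proper subwords of words in $P$ lie in earlier terms. In particular, changing $m$ on $P$ does not affect $e$ on earlier terms.

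Suppose $e$ vanishes on the terms before $P$. Then so does $\widehat e$, and $\widehat e=e$ on $P$. For $x\in P$, Lemma \ref{error} gives
\[ \partial e(x)=d\,\widehat e(x)=\widehat e\,d(x)=0\qquad\text{and}\qquad\epsilon e(x)=0. \]
So $e(P)\subseteq\im\partial$ by \eqref{boundaries}. The module $P$ is projective, and $e=\partial^2=0$ on its direct summand $P\cap W$. Hence there is an operation $f$ of degree $-1$, zero on $W$ and on all terms other than $P$, with $\partial f=e$ on $P$. On $P$ we have $\widehat f=f$ and $fd=f^2=0$, so there
\[ (m-f)(d-\widehat f\,)-c=e-\partial f=0. \]
Replacing $m$ by $m-f$ completes the step. Each term is altered only once, so the process defines an operation with $e=0$.

If an \Ai-algebra structure is given, use it as the initial value of $m|_T$. Then $e|_T=0$ throughout, and we take $f=0$ whenever $P\subseteq T$.
\end{proof}

From now on $m$ is an arbitrary \Ai-structure on $(A,G)$, and $d$ denotes the restriction of $\widehat m$ to $B$. Lemma \ref{error} gives $d^2=\widehat c$ on $B$. Since $h(G)=0$, formula \eqref{telescope} becomes
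\begin{equation}\label{square}
d^2(G)=0,\qquad d^2(vb)=h(v)\,b\quad\text{for } v\in V,\ b\in B.
\end{equation}
In particular $d$ induces a differential on $B/IB$.

\begin{defn}[{\cite[3.12]{Bu15}}]
The \emph{bar complex} is $(R\otimes B,\,1\otimes d)$. It is augmented by the map $R\otimes B_0=R\otimes G_0\to M$ induced by $\epsilon$.
\end{defn}

\begin{lem}\label{noether}
Let $d$ be any endomorphism of degree $-1$ of a graded module. Give $\ker d^2$ and $\coker d^2$ the differentials induced by $d$. Then the natural map $\ker d^2\to\coker d^2$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
In $\ker d^2$ the cycles are $\ker d$ and the boundaries are $\ker d\cap\im d$. An element $x$ represents a cycle in $\coker d^2$ when $d(x-dy)=0$ for some $y$, that is, when $x\in\ker d+\im d$. It represents a boundary when $x\in\im d$. So the map in homology is the canonical isomorphism
\[ \frac{\ker d}{\ker d\cap\im d}\longrightarrow\frac{\ker d+\im d}{\im d}.\qedhere \]
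\end{proof}

\begin{thm}\label{resolution}
For every \Ai-structure on $(A,G)$, the bar complex is an $R$-projective resolution of $M$.
\end{thm}

\begin{proof}
Since $B$ is projective over $Q$, it is flat, and $R\otimes B$ is projective over $R$. From \eqref{square} and flatness we get
\[ \coker d^2=B/IB=R\otimes B,\qquad \ker d^2=G\oplus(K\otimes B). \]
Set $Z^j=G\oplus(K\otimes B_{\leq j})$, so that $Z^{-1}=G$ and $\bigcup_j Z^j=\ker d^2$. For $v\in K$ and $b\in B_j$, formula \eqref{extension} gives
\[ d(vb)=\partial(v)\,b+y\qquad\text{with}\quad y\in G\oplus(V\otimes B_{<j}). \]
Indeed, each of the remaining terms either lies in $G$, or applies $m$ inside $b$, or absorbs into the first letter some letters of $b$ of positive degree. Both $d(vb)$ and $\partial(v)b$ lie in $\ker d^2$, so $y$ does too, and hence $y\in Z^{j-1}$.

Thus each $Z^j$ is a subcomplex, and $Z^j/Z^{j-1}=(K\otimes B_j,\,\partial\otimes 1)$. This quotient is exact because $K$ is exact and $B_j$ is flat. By induction every $Z^j/G$ is exact, and so is their union $(\ker d^2)/G$. Together with Lemma \ref{noether}, this shows that both maps
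\[ G\longrightarrow\ker d^2\longrightarrow\coker d^2=R\otimes B \]
are quasi-isomorphisms. In degree zero their composite is the projection $G_0\to R\otimes G_0$, so it is compatible with the augmentations to $M$.
\end{proof}

\begin{ex}
In Example \ref{hyp} we have $K=0$, so $\ker d^2$ is $G$ itself, while $\coker d^2$ is the complex of Shamash \cite{Sh}. Here the theorem is just Lemma \ref{noether}.
\end{ex}

\section{Golod modules}\label{golod_sec}
It remains to prove part (3) of Theorem \ref{main}. Assume now that $(Q,\fn,k)$ is local and Noetherian, $I\subseteq\fn$, the module $M$ is finitely generated, and $A$ and $G$ are minimal. A map of free modules is \emph{minimal} if it becomes zero after tensoring with $k$. Write $\ps RM=\sum_n\dim_k\operatorname{Tor}^R_n(M,k)\,t^n$, and likewise over $Q$.

\begin{defn}
The module $M$ is \emph{Golod over $Q$} if
\begin{equation}\label{golod}
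\ps RM=\frac{\ps QM}{1-t(\ps QR-1)}.
\end{equation}
\end{defn}

\begin{thm}\label{minimal}
Fix any \Ai-structure on $(A,G)$, and let $r_n$ be the rank of $1\otimes d\colon k\otimes B_n\to k\otimes B_{n-1}$. Then
\[ \frac{\ps QM}{1-t(\ps QR-1)}-\ps RM=\sum_{n\geq 0}(r_n+r_{n+1})\,t^n. \]
Consequently $M$ is Golod over $Q$ exactly when the bar resolution is minimal.
\end{thm}

\begin{proof}
By minimality of $A$ and $G$, the ranks of $V$ and $G$ have generating functions $t(\ps QR-1)$ and $\ps QM$. So the fraction equals $\sum_n(\rank B_n)\,t^n$. By Theorem \ref{resolution},
\[ \dim_k\operatorname{Tor}^R_n(M,k)=\dim_k H_n(k\otimes B)=\rank B_n-r_n-r_{n+1}. \]
This proves the formula. Its right side vanishes if and only if every $r_n$ is zero, which is what it means for the bar resolution to be minimal.
\end{proof}

Proposition \ref{exist} and Theorems \ref{resolution} and \ref{minimal} together prove Theorem \ref{main}. Burke's description of Golod modules by minimal \Ai-structures, and his finite test for them \cite[6.8, 6.10]{Bu15}, now follow as in his paper.

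\begin{cor}
Suppose $M\neq 0$, and let $m$ be any \Ai-structure on $(A,G)$. Then $M$ is Golod over $Q$ if and only if $m$ is minimal. If $\ell=\max\{\pd_QR,\ \pd_QM-1\}$ is finite, these conditions hold as soon as the two sides of \eqref{golod} agree through degree $\ell+1$.
\end{cor}

\begin{proof}
If $m$ is minimal then so is $d$, and $M$ is Golod. For the converse, note that $m|_B$ is the component $B\to G$ of $d$, and $m|_T\otimes 1$ is its component $T\otimes G_0\to V\otimes G_0$. Since $G_0$ is free and nonzero, $r_n=0$ forces $m$ to be minimal on $X_n$. If $M$ is Golod, this applies to every $n$. If the two sides of \eqref{golod} agree through degree $\ell+1$, it applies to $n\leq\ell+2$ by Theorem \ref{minimal}, and for larger $n$ we have $m(X_n)\subseteq W_{n-1}=0$.
\end{proof}

\begin{thebibliography}{BCLP}

\bibitem[Av]{Av}
L.~L. Avramov, \emph{Obstructions to the existence of multiplicative structures on minimal free resolutions}, Amer. J. Math. \textbf{103} (1981), 1--31.

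\bibitem[BCLP]{BCLP}
B.~Briggs, J.~C. Cameron, J.~C. Letz and J.~Pollitz, \emph{Koszul homomorphisms and universal resolutions in local algebra}, arXiv:2310.08400.

\bibitem[BDS]{BDS}
M.~K. Brown, H.~Dao and P.~Sridhar, \emph{Periodicity of ideals of minors in free resolutions}, arXiv:2306.00903.

\bibitem[Bu14]{Bu14}
J.~Burke, \emph{Koszul duality for representations of an A-infinity algebra defined over a commutative ring}, preliminary version.

\bibitem[Bu15]{Bu15}
J.~Burke, \emph{Higher homotopies and Golod rings}, arXiv:1508.03782.

\bibitem[Bu18]{Bu18}
J.~Burke, \emph{Transfer of \Ai-structures to projective resolutions}, arXiv:1801.08933.

\bibitem[DM]{DM}
M.~DeBellevue and C.~Miller, \emph{$k$ summands of syzygies over rings of positive Burch index via canonical resolutions}, arXiv:2401.00142.

\bibitem[Ei]{Ei}
D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. \textbf{260} (1980), 35--64.

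\bibitem[Iy]{Iy}
S.~Iyengar, \emph{Free resolutions and change of rings}, J. Algebra \textbf{190} (1997), 195--213.

\bibitem[Ka]{Ka}
T.~V. Kadeishvili, \emph{On the theory of homology of fiber spaces}, Uspekhi Mat. Nauk \textbf{35} (1980), no.~3, 183--188.

\bibitem[LH]{LH}
K.~Lef\`evre-Hasegawa, \emph{Sur les \Ai-cat\'egories}, thesis, Universit\'e Paris 7, 2003, arXiv:math/0310337.

\bibitem[Po]{Po}
L.~Positselski, \emph{Two kinds of derived categories, Koszul duality, and comodule-contramodule correspondence}, Mem. Amer. Math. Soc. \textbf{212} (2011), no.~996.

\bibitem[Sh]{Sh}
J.~Shamash, \emph{The Poincar\'e series of a local ring}, J. Algebra \textbf{12} (1969), 453--470.

\end{thebibliography}

\end{document}
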